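# A sharp form of the Hom–Lidman theorem on surgeries with a non-separating sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom and Lidman proved that if zero surgery on a nontrivial null-homologous knot in a rational homology sphere $Y$ gives $N\#(S^1\times S^2)$, then $\dim\widehat{HF}(N)<\dim\widehat{HF}(Y)$. We show that in fact $HF^+(Y)\cong HF^+(N)\oplus R\oplus R$ with $R\ne0$. The drop in rank is a positive multiple of four, and it bounds the knot Floer homology of the knot. We extend the inequality to arbitrary knots, slopes and closed three-manifolds, gaining a factor equal to the homological order of the knot. Examples show that our bounds are attained in every genus.

## 1. Introduction

Closed three-manifolds are connected and oriented. Floer homology has coefficients in $\mathbb F=\mathbb Z/2$, and we write $\operatorname{hf}(Y)=\dim\widehat{HF}(Y)$. This number is always positive (see [AL]). We study the following situation.

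> **(∗)** A nontrivial Dehn surgery on a knot $K$ in a closed three-manifold $Y$ gives $Y'=N\#(S^1\times S^2)$. The dual knot $K'$ and the sphere $S=\{pt\}\times S^2$ have algebraic intersection number $w=|K'\cdot S|\neq0$.

If $Y$ is a rational homology sphere, then $w\ne0$ automatically. If in addition $K$ is null-homologous, then $Y'=Y_0(K)$ and $w=1$ automatically. In general the condition $w\neq0$ is needed, as surgeries on a local unknot in $S^1\times S^2$ show.

### Previous results

Generalizing Gabai's Property R theorem [G2], Hom and Lidman proved the following.

**Theorem** ([HL, Theorem 1.1]). *In (∗), suppose that $b_1(Y)=0$ and $K$ is null-homologous. Then $\operatorname{hf}(N)\le\operatorname{hf}(Y)$, with equality only if $K$ is unknotted.*

They also showed that if $Y$ bounds a Mazur manifold, then no graded piece of $HF_{\rm red}(Y)$ has dimension one [HL, Proposition 1.9]. The closest other results I know of are these.

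- Ni observed that the Hom–Lidman argument rules out $Y_0(K)\cong Y\#(S^1\times S^2)$ for nontrivial null-homologous $K$ also when $b_1(Y)>0$ [N1, Remark 1.11]. He proved Property R for null-homotopic knots in [N2].
- For integral surgeries with $w$ odd, the Floer homology of $N$ is a summand of that of $Y$, by Daemi, Lidman, Vela-Vick and Wong [DLVW].
- Alishahi, Lidman and Lipshitz characterized the rational homology solid tori that have a filling with a non-separating sphere, in terms of bordered Floer homology [ALL].
- Daemi, Lidman, Miller Eismeier and Saveliev proved that the instanton homology of the boundary of a Mazur manifold is 2-periodic [DLMS].
- Kim and Park found homology spheres containing two inequivalent knots with zero surgery $S^1\times S^2$ [KP].

### New results

The first theorem covers the whole setting of Hom and Lidman, and allows any $b_1(Y)$.

**Theorem 1.** *In (∗), suppose that $K$ is null-homologous and $w=1$. Define the Alexander grading using the Seifert class that caps off to $[S]$, and put $\delta=\operatorname{hf}(Y)-\operatorname{hf}(N)$.*

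1. *There is a finite-dimensional $\mathbb F[U]$-module $R$ with*
$$HF^+(Y)\cong HF^+(N)\oplus R\oplus R,$$
*and $R=0$ if and only if $K$ is unknotted. The number $\delta$ is four times the number of cyclic summands of $R$. If $b_1(Y)=0$, the splitting is graded and the two copies of $R$ have the same grading.*
2. *We have $\dim\widehat{HFK}(Y,K)\le\operatorname{hf}(Y)+\delta$.*
3. *If $I$ is a set of nonzero integers, no two of them consecutive, then*
$$\sum_{s\in I}\dim\widehat{HFK}(Y,K,s)\le\delta .$$
*In particular, if $b_1(Y)=0$ and $K$ has genus $g\geq1$, then*
$$\operatorname{hf}(Y)\ \geq\ \operatorname{hf}(N)+2\dim\widehat{HFK}(Y,K,g).$$

Taking $N=S^3$ strengthens both [HL, Proposition 1.9] and the theorem of Conway and Tosun [CT] that the only L-space bounding a Mazur manifold is $S^3$.

**Corollary.** *If $Y\ne S^3$ bounds a Mazur manifold, then $HF_{\rm red}(Y)\cong R\oplus R$ for a nonzero graded $\mathbb F[U]$-module $R$. In particular, $HF_{\rm red}(Y)$ has even dimension in every grading, and $\operatorname{hf}(Y)\in\{5,9,13,\dots\}$.*

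The second theorem needs no hypothesis beyond (∗).

**Theorem 2.** *In (∗), the class $[K]$ has finite order $o(K)$ in $H_1(Y;\mathbb Z)$, and*
$$\operatorname{hf}(Y)\ \geq\ o(K)\cdot\operatorname{hf}(N).$$
*Moreover, $\operatorname{hf}(Y)=\operatorname{hf}(N)$ if and only if $K$ is unknotted.*

This inequality is sharp for every $N$ and every order: take the core of a Heegaard solid torus in a lens space summand. The third theorem shows that Theorem 1 is sharp. Let $Q=T_{2,3}\#T_{2,-3}$ be the square knot.

**Theorem 3.** *For all $g,k\geq1$, the homology sphere $S^3_{1/k}(Q)$ contains a knot of genus $g$ whose zero surgery is $S^1\times S^2$. For this knot $\delta=4k$. When $k=1$, its knot Floer homology has total dimension $9$ and has dimension $2$ in Alexander grading $g$. So equality holds in Theorem 1(2), and in Theorem 1(3) with $I=\{\pm g\}$.*

Thus, in the setting of Hom and Lidman, the pairs $(g(K),\delta)$ that occur are exactly $(0,0)$ and $(g,4k)$ with $g,k\geq1$. Also, a single homology sphere can contain infinitely many inequivalent knots with an $S^1\times S^2$ surgery.

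Like [HL], we start from the behaviour of twisted Floer homology in the presence of a non-separating sphere, an idea used earlier by Ni. The new step is to treat the twisted surgery map $v+Th$ as a pencil of linear maps, and to keep track of its degenerations at $T=0$ and $T=\infty$ as well as $T=1$.

## 2. The surgery pencil

Assume (∗) throughout Sections 2–5. Let $\Lambda=\mathbb F[T^{\pm1}]$, and let $a\in H^1(Y';\mathbb Z)$ act on $\Lambda$ by $T^{a(K')}$. Underlined Floer groups of $Y'$ have these twisted coefficients. Let $p$ be the divisibility of $[K']$ in $H_1(Y')/\mathrm{Tors}$, so that $p$ divides $w$.

**Lemma 2.1.** *The following hold, with (a) and (b) valid in both the plus and hat flavours.*

(a) *$\underline{HF}(Y',\mathfrak t)$ is annihilated by $T^w-1$, and vanishes unless $\langle c_1(\mathfrak t),[S]\rangle=0$.*

(b) *If $w=1$, then $\underline{HF}(Y')\cong HF(N)$.*

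(c) *The number $n=\dim_{\mathbb F}\underline{\widehat{HF}}(Y')$ is finite, and $n\geq p\operatorname{hf}(N)$.*

*Proof.* The standard diagram of $S^1\times S^2$ has two generators, both in the torsion Spin$^c$ structure. They are joined by two bigons whose difference represents $S$. By the usual connected sum computation ([OS1, §6], [AP, §2.2]), the twisted complex of $Y'$ is the cone of $T^w-1$ on a twisted complex $C$ of $N$. As $C$ is free over $\Lambda$, this cone is quasi-isomorphic to $C/(T^w-1)C$. This proves (a), (b) and the finiteness of $n$.

For the bound, put $t=T^p$ and $\Lambda'=\mathbb F[t^{\pm1}]$. In the hat flavour, $C=C'\otimes_{\Lambda'}\Lambda$ for a finite free complex $C'$ with $C'/(t-1)=\widehat{CF}(N)$. Hence
$$n=p\dim H_*\big(C'/(t^{w/p}-1)\big).$$
Since $\Lambda'$ is a principal ideal domain, $C'$ is a sum of complexes $\Lambda'$ and $\Lambda'\xrightarrow{f}\Lambda'$. Modulo a nonzero element $q$, their homologies have dimensions $\dim\Lambda'/(q)$ and $2\dim\Lambda'/(f,q)$. These do not increase when $q=t^{w/p}-1$ is replaced by its divisor $t-1$. ∎

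From here to the end of Section 4, $K$ is null-homologous, so $Y'=Y_0(K)$. Fix a Seifert class $\varphi$, with capped-off class $\hat\varphi$. When $w=1$, take $\hat\varphi=[S]$.

For $\mathfrak s\in\mathrm{Spin}^c(Y)$ and $s\in\mathbb Z$, let $\mathfrak t_s$ be the Spin$^c$ structure on $Y'$ that agrees with $\mathfrak s$ on the knot exterior and satisfies $\langle c_1(\mathfrak t_s),\hat\varphi\rangle=2s$. Each Spin$^c$ structure on $Y'$ arises from exactly one pair $(\mathfrak s,s)$.

Let $A_s^+=C\{\max(i,j-s)\geq0\}$ and $B^+=C\{i\geq0\}$ be the usual quotients of $CFK^\infty(Y,K,\mathfrak s)$. Let
$$v_s,h_s\colon H_*(A_s^+)\to H_*(B^+)=HF^+(Y,\mathfrak s)$$
be induced by the vertical and horizontal chain maps. Restricting those chain maps to the kernels $\hat A_s,\hat B$ of $U$ gives maps $\hat v_s,\hat h_s$ on homology. We use three known facts.

**(Z1)** There is an exact triangle of $\Lambda[U]$-modules
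$$\cdots\to\underline{HF}^+(Y',\mathfrak t_s)\to H_*(A_s^+)[T^{\pm1}]\xrightarrow{v_s+Th_s}H_*(B^+)[T^{\pm1}]\to\cdots.$$
This is the twisted zero surgery formula of Ozsváth and Szabó. It is proved for arbitrary $Y$ and $\mathfrak s$ in [N1, Theorem 3.3].

**(Z2)** After summing over $\mathfrak s$, there are $U$-equivariant automorphisms $J$ of $H_*(A_0^+)$ and $H_*(B^+)$ with $Jv_0=h_0J$ and $Jh_0=v_0J$. Indeed, $v_0$ and $h_0$ are the maps of the large surgery cobordism in conjugate Spin$^c$ structures [N1, Theorem 2.5], and cobordism maps are conjugation invariant [OS2, Theorem 3.6].

**(Z3)** For torsion $\mathfrak s$, the maps $v_0$ and $h_0$ are homogeneous of the same degree and are isomorphisms in all large degrees, and $J$ preserves degree. For non-torsion $\mathfrak s$, the group $HF^+(Y,\mathfrak s)$ is finite-dimensional [OS1].

Let $\Bbbk$ be the algebraic closure of $\mathbb F$, and fix $\omega\in\Bbbk^\times$ with $\omega^w\neq1$. For fixed $\mathfrak s$ put
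$$b=\dim\widehat{HF}(Y,\mathfrak s),\qquad n_s=\dim\underline{\widehat{HF}}(Y',\mathfrak t_s).$$

**Lemma 2.2.** *For all $\mathfrak s$ and $s$:*

(a) *$v_s+Th_s$ is injective, with cokernel $\underline{HF}^+(Y',\mathfrak t_s)$.*

(b) *$v_s+\omega h_s$ and $\hat v_s+\omega\hat h_s$ are isomorphisms over $\Bbbk$.*

(c) *$\operatorname{rk}\hat v_s+\operatorname{rk}\hat h_s\geq b+n_s$.*

*Proof.* The first map in (Z1) goes from a torsion $\Lambda$-module to a free one, so it vanishes. This gives (a).

Multiplication by $T-\omega$ is bijective on the cokernel in (a), by Lemma 2.1(a). So $v_s+\omega h_s$ is an isomorphism, by the snake lemma. Since $U$ is surjective on $A_s^+$ and $B^+$, the five lemma gives the hat version of (b).

By (a), the twisted plus cone has homology $\underline{HF}^+(Y',\mathfrak t_s)$. The homology of the twisted hat cone therefore has dimension $\dim\ker U+\dim\operatorname{coker}U$, computed on this module, and that number is $n_s$. By (b), $\hat v_s+T\hat h_s$ is injective, so its cokernel over $\Lambda$ has dimension $n_s$.

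Hence the nonzero form $\det(x\hat v_s+y\hat h_s)$, of degree $b$, has exactly $n_s$ zeros in $\mathbb P^1(\Bbbk)$ with $xy\neq0$, counted with multiplicity. It vanishes to order at least $b-\operatorname{rk}\hat v_s$ at $y=0$, and at least $b-\operatorname{rk}\hat h_s$ at $x=0$. It has $b$ zeros in all, which gives (c). ∎

## 3. The splitting

We prove Theorem 1(1), except for the characterization of the unknot, which follows from Corollary 4.2 below.

Let $w=1$. Put $\mathsf A=H_*(A_0^+)\otimes\Bbbk$ and $\mathsf B=HF^+(Y)\otimes\Bbbk$, summed over all $\mathfrak s$. Write $v=v_0$ and $h=h_0$. By Lemmas 2.1 and 2.2,
$$\operatorname{coker}\big(v+Th\colon\mathsf A[T^{\pm1}]\to\mathsf B[T^{\pm1}]\big)\cong HF^+(N)\otimes\Bbbk. \tag{3.1}$$

Identify $\mathsf A$ with $\mathsf B$ by the isomorphism $v+\omega h$. Then $h$ and $v=1-\omega h$ are endomorphisms of $\mathsf A$ that commute with each other and with $U$. The space $\mathsf A$ is the union of the finite-dimensional invariant subspaces $\ker U^j$, so it is the sum of the generalized eigenspaces of $h$. Thus, as $\Bbbk[U]$-modules,
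$$\mathsf A=\mathsf A^v\oplus\mathsf A^h\oplus\mathsf A',$$
where the summands correspond to the eigenvalue $\omega^{-1}$, the eigenvalue $0$, and all other eigenvalues.

On $\mathsf A^v$, the map $v$ is locally nilpotent and $h$ is invertible. On $\mathsf A^h$ the roles are reversed. So $v+Th$ is invertible on $\mathsf A^v[T^{\pm1}]$ and on $\mathsf A^h[T^{\pm1}]$, by a locally finite geometric series. On $\mathsf A'$ both maps are invertible, so the cokernel of $v+Th$ on $\mathsf A'[T^{\pm1}]$ is $\mathsf A'$. By (3.1),
$$\mathsf A'\cong HF^+(N)\otimes\Bbbk .$$

The summand $\mathsf A^v$ has a description that uses neither $\omega$ nor the identification of $\mathsf A$ with $\mathsf B$:
$$\mathsf A^v=\{x_0:\ \text{there are }x_1,\dots,x_l\text{ with }x_l=0\text{ and }vx_i=hx_{i+1}\text{ for }0\le i<l\}.$$
Indeed, for $x_0\in\mathsf A^v$ take $x_i=(h^{-1}v)^ix_0$. Conversely, project such a sequence to $\mathsf A^h\oplus\mathsf A'$. There $v$ is injective, so all the projections vanish by descending induction.

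The same description holds for $\mathsf A^h$, with $v$ and $h$ exchanged. By (Z2), $J$ therefore maps $\mathsf A^v$ isomorphically onto $\mathsf A^h$.

The decomposition respects $\mathfrak s$, and only finitely many $\mathfrak s$ contribute. By (Z3), the contribution of a non-torsion $\mathfrak s$ is finite-dimensional. For torsion $\mathfrak s$, the decomposition is graded and $\mathsf A^v$ vanishes in large degrees. Hence $\mathsf A^v$ is finite-dimensional. This proves the splitting over $\Bbbk$, including the graded statement.

All these modules are finite sums of towers and cyclic modules. The multiplicities of these summands, graded or not, are unchanged by field extension. So the splitting holds over $\mathbb F$.

Finally, $\operatorname{hf}$ equals $\dim\ker U+\dim\operatorname{coker}U$ on $HF^+$. Each finite cyclic summand contributes $2$ to this number, so each cyclic summand of $R$ contributes $4$ to $\delta$. ∎

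## 4. Bounds on knot Floer homology

In this section $w\geq1$ is arbitrary. Fix $\mathfrak s$, and put $H_s=\widehat{HFK}(Y,K,\mathfrak s,s)$ and $H=\bigoplus_sH_s$.

**Proposition 4.1.** *There are integers $e_s,r_s\geq0$ such that*
$$\sum_se_s=b,\qquad \dim H_s=e_s+r_{s-1}+r_s,\qquad e_s\geq n_s+r_{s-1}+r_s.$$

*Proof.* Consider the knot complex over $\mathbb F[\mathcal U,\mathcal V]$, completed with respect to $\mathcal U\mathcal V$. Completion does not affect the hat complexes. After cancellation, we may assume that it is freely generated by $H$, with differential
$$\sum_{(i,j)\neq(0,0)}\mathcal U^i\mathcal V^j\partial_{ij},\qquad \partial_{ij}\colon H_s\to H_{s+i-j}.$$
Put $\Psi=\partial_{01}$ and $\Phi=\partial_{10}$. The quadratic terms of the equation $\partial^2=0$ give
$$\Psi^2=\Phi^2=0,\qquad\Phi\Psi=\Psi\Phi.$$

Let $d=\sum_j\partial_{0j}$ and $d'=\sum_i\partial_{i0}$ be the vertical and horizontal differentials. In this model, $\hat A_s$ is the space $H$ with differential $d$ on $H_{<s}$, $d+d'$ on $H_s$, and $d'$ on $H_{>s}$. The map $\hat v_s$ is induced by projecting to $H_{\le s}$ and including into $(H,d)=\hat B$. The map $\hat h_s$ is induced by projecting to $H_{\geq s}$, including into $(H,d')$, and applying a quasi-isomorphism to $\hat B$.

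*Step 1: the boundaries of $\hat A_s$.* Put
$$D_s=(dH\cap H_{<s})\oplus(d'H\cap H_{>s}).$$
Every boundary of $\hat A_s$ lies in $D_s$. Conversely, an element of $D_s$ is a cycle whose class is killed by both $\hat v_s$ and $\hat h_s$. By Lemma 2.2(b) it is a boundary. So $D_s$ is exactly the space of boundaries.

*Step 2: ranks.* Put $\psi_t=\dim\Psi(H_{t+1})$ and $\phi_t=\dim\Phi(H_t)$. Step 1 gives $dH\cap H_{<s}=d(H_{\le s})$. So the $H_{s-1}$-components of the elements of this space form exactly $\Psi(H_s)$. This and the analogous statement for $d'$ give
$$\dim(dH\cap H_{<s})=\sum_{t<s}\psi_t,\qquad\dim(d'H\cap H_{>s})=\sum_{t\geq s}\phi_t.$$
In particular, $\operatorname{rk}d=\operatorname{rk}\Psi$ and $\operatorname{rk}d'=\operatorname{rk}\Phi$. The spectral sequences of the filtered complexes $(H,d)$ and $(H,d')$ therefore collapse at $E=H_*(H,\Psi)$ and $E'=H_*(H,\Phi)$.

By Lemma 2.2(b), $\dim D_s=\frac12(\dim H-b)$ does not depend on $s$. Comparing $s$ with $s+1$ gives $\psi_s=\phi_s$. Call this number $r_s$. Then
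$$e_s:=\dim E_s=\dim E'_s=\dim H_s-r_{s-1}-r_s,\qquad\sum_se_s=b.$$

*Step 3: $\Phi\Psi=0$.* Let $y\in H_s$. By Step 1, $dy$ is the boundary of some element of $\hat A_s$. Let $x$ be the $H_s$-component of that element. Comparing components in $H_{s-1}$ and $H_{s+1}$ gives $\Psi x=\Psi y$ and $\Phi x=0$. Hence
$$H_s=(H_s\cap\ker\Phi)+(H_s\cap\ker\Psi). \tag{4.1}$$
The map $\Phi\Psi=\Psi\Phi$ vanishes on both terms, so it is zero.

*Step 4: the images of $\hat v_s$ and $\hat h_s$.* The $H_s$-component of any cycle of $\hat A_s$ lies in $Z_s=H_s\cap\ker\Phi\cap\ker\Psi$. By (4.1), $Z_s$ has codimension $r_s$ in $H_s\cap\ker\Psi$. By Step 3, it contains $\Psi(H_{s+1})$. So its image in $E_s$ has dimension $e_s-r_s$.

The image of $\hat v_s$ lies in filtration level $s$ of $H_*(H,d)$, whose associated graded space is $E$. Therefore
$$\operatorname{rk}\hat v_s\le\sum_{t\le s}e_t-r_s.$$
Exchanging the roles of $\Phi$ and $\Psi$ gives
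$$\operatorname{rk}\hat h_s\le\sum_{t\geq s}e_t-r_{s-1}.$$
Adding these and applying Lemma 2.2(c) gives $b+n_s\le b+e_s-r_s-r_{s-1}$. ∎

*Proof of Theorem 1(2) and (3).* Sum all the quantities in Proposition 4.1 over $\mathfrak s$, keeping the same notation. By Lemma 2.1, $n_0=\operatorname{hf}(N)$ and $n_s=0$ for $s\neq0$. Thus
$$\delta=\sum_s(e_s-n_s)\geq2\sum_sr_s=\dim\widehat{HFK}(Y,K)-\operatorname{hf}(Y),$$
which is (2).

For (3), both neighbours of each $s\in I$ lie outside $I$. So
$$\delta\geq\sum_{s\in I}e_s+\sum_{s\notin I}(r_{s-1}+r_s)\geq\sum_{s\in I}(e_s+r_{s-1}+r_s)=\sum_{s\in I}\dim\widehat{HFK}(Y,K,s).$$
The last assertion of (3) follows by taking $I=\{\pm g\}$ and using the symmetry of $\widehat{HFK}$. ∎

**Corollary 4.2.** *In (∗), if $K$ is null-homologous and $\operatorname{hf}(Y)\le\operatorname{hf}(N)$, then $K$ is unknotted.*

*Proof.* Summing over all $\mathfrak s$ and $s$, Lemma 2.1(c) gives $\sum n_s\geq\operatorname{hf}(N)\geq\sum e_s$. By Proposition 4.1, every $r_s$ vanishes and $\dim H_s=n_s$.

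Let $M$ be the knot exterior with two meridional sutures, so that $SFH(M)=\widehat{HFK}(Y,K)$. By Lemma 2.1(a), the difference of any two relative Spin$^c$ structures in the support of $SFH(M)$ pairs to zero with $\alpha=[S\cap M]$.

Write $M=M_0\#Y_1$, with $M_0$ irreducible and $Y_1$ closed. Let $\alpha_0$ be the $M_0$-component of $\alpha$. By the Künneth formula, the support of $SFH(M_0)$ has width zero in the direction $\alpha_0$.

For an irreducible balanced sutured manifold with toral boundary, this width equals the sutured Thurston norm [FJR]. That norm is the minimum of
$$\sum_G\max\{0,\tfrac12|G\cap\text{sutures}|-\chi(G)\}$$
over surfaces representing the class, where $G$ runs over the components of the surface.

Take a representative of $\alpha_0$ for which this sum is zero. Since $w\neq0$, some component has nonzero algebraic intersection with the meridian, so it meets both sutures. It must then be a disk meeting each suture once. Hence $K$ is unknotted. ∎

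Conversely, if $K$ is unknotted then $Y'=Y\#(S^1\times S^2)$, so $N\cong Y$. This completes the proof of Theorem 1.

## 5. Arbitrary knots: proof of Theorem 2

Let $M$ be the exterior of $K$, let $\mu$ be the meridian, and let $\lambda$ be the surgery slope. Put $\Delta=|\mu\cdot\lambda|\geq1$.

The surface $S\cap M$ shows that $\lambda$ is torsion in $H_1(M)$. A multiple $j\lambda$ bounds in $M$ exactly when $j$ is the intersection number of $K'$ with a class in $H_2(Y')$. So the kernel of $H_1(\partial M)\to H_1(M)$, which has rank one, is generated by $p\lambda$. The subgroup of $H_1(Y)$ generated by $[K]$ is therefore $H_1(\partial M)/\langle\mu,p\lambda\rangle$, and
$$o(K)=p\Delta .$$

We use the immersed curves of Hanselman, Rasmussen and Watson [HRW, §§1–5]; compare the related use of curves and twisted coefficients in [ALL]. The bordered invariant of $M$ is represented by a finite collection of primitive closed curves in the punctured torus, each carrying a finite-dimensional local system. Box tensor products are computed by the Floer homology of curves.

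We need the following case of their formula. Pair a component $\gamma$, carrying a local system $V$, with the simple closed curve $\ell$ of some slope, carrying a local system $\mathcal L$.

- If $\gamma$ is not parallel to $\ell$, the result has dimension $i(\gamma,\ell)\dim V\dim\mathcal L$, where $i$ is the geometric intersection number.
- If $\gamma$ is parallel to $\ell$, its dimension is twice that of the fixed space of the monodromy on $\operatorname{Hom}(V,\mathcal L)$.

Let $\ell$ have slope $\lambda$, and let $\mathcal L$ be a finite-dimensional $\Lambda$-module. The type D structure of the solid torus, twisted by its core, has one generator $x$, with $\delta^1x=T\rho_{12}x$ in a suitable parametrization. Tensoring with $\mathcal L$ gives the type D structure of $(\ell,\mathcal L)$. By the twisted pairing theorem [LOT, Chapter 9], pairing the curves of $M$ with $(\ell,\mathcal L)$ computes $\widehat{HF}(Y';\mathcal L)$.

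First take $\mathcal L=\Lambda/(q)$, where $q\in\Lambda$ is irreducible and prime to $T^w-1$. By Lemma 2.1(a) and universal coefficients, $\widehat{HF}(Y';\mathcal L)=0$. So every component $\gamma$ has $i(\gamma,\ell)=0$.

Next take $\mathcal L=\Lambda/(T^w-1)$. Universal coefficients now give $\dim\widehat{HF}(Y';\mathcal L)=2n$. Only the components parallel to $\ell$ contribute; let $V$ be the sum of their local systems. The monodromy of $\mathcal L$ cyclically permutes a basis, so a fixed vector in $V^*\otimes\mathcal L$ is determined by one of its $V^*$-coordinates. Hence $n\le\dim V$.

Finally, pair the curves of $M$ with the curve of slope $\mu$. The components parallel to $\ell$ alone contribute $\Delta\dim V$. By Lemma 2.1(c),
$$\operatorname{hf}(Y)\geq\Delta\dim V\geq\Delta n\geq\Delta p\operatorname{hf}(N)=o(K)\operatorname{hf}(N).$$

If $\operatorname{hf}(Y)=\operatorname{hf}(N)$, this forces $o(K)=1$, and Corollary 4.2 shows that $K$ is unknotted. The converse was noted above. ∎

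## 6. Sharpness: proof of Theorem 3

We work in the Seifert fibration of $S^3_0(Q)$. The periodic monodromy underlying this fibration is also the basis of the constructions in [GST] and [MZ]. Fix $g\geq1$ and put
$$m=2g-1,\qquad L=3g-2,\qquad\text{so that }3m=2L+1.$$

### 6.1. A Seifert manifold

For $j=2,3$, let $P_j$ be a round sphere with $j$ equal small disks removed, evenly spaced along the equator. Put
$$X_j=(P_j\times\mathbb R/\mathbb Z)/(\mathbb Z/j),$$
where the generator rotates $P_j$ by $2\pi/j$ about the poles and translates the coordinate $y\in\mathbb R/\mathbb Z$ by $-1/j$.

The $y$-circles give a Seifert fibration of $X_j$ over a disk with two cone points of order $j$. Call the images of the surfaces $P_j\times\{y\}$ *pages*. Filling $X_j$ along the boundary slope of the pages gives $S^1\times S^2$.

Parametrize one boundary circle of $P_j$ by $x\in\mathbb R/\mathbb Z$, so that $x$ and $-x$ have the same latitude and the half $0<x<\frac12$ faces the direction of rotation. This identifies $\partial X_j$ with the torus $\mathbb T=\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$.

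For $0<x<\frac12$, an arc of latitude in a page joins $(x,y)$ to $(-x,y+\frac1j)$. It projects to an embedded arc in the base that separates the two cone points. Different values of $x$ give disjoint arcs in the base.

Form
$$Z=X_3\cup(\mathbb T\times[0,1])\cup X_2 .$$
Here $X_3$ is attached to $\mathbb T\times0$ by the identity, and $X_2$ is attached to $\mathbb T\times1$ by the translation $x\mapsto x+g/(2m)$. In the coordinates of the collar, the latitude arcs of $X_2$ then join $(x,y)$ to $(\frac gm-x,\,y+\frac12)$.

The manifold $Z$ is Seifert fibred over $S^2(2,2,3,3)$. The map $\pi=6y\colon Z\to\mathbb R/\mathbb Z$ is well defined and has degree $6$ on a regular fibre.

### 6.2. The knot and a Seifert surface

For $0\le i\le2L$, call the circle $\{y=i/(3m)\}\subset\mathbb T\times0$ *level $i$*. Let $K$ be level $0$. The levels bound $m$ pages of $X_3$. Each of these is a pair of pants with boundary levels $i,i+m,i+2m$.

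For $1\le i\le L$, define an annulus $C_i$ from level $i$ to level $i+L$. It crosses the collar at the constant height $y=i/(3m)$ and runs through a page of $X_2$. It then returns across the collar, with its height decreasing linearly by $1/(6m)$, from $\frac i{3m}+\frac12$ to $\frac{i+L}{3m}$. These annuli are pairwise disjoint.

Let $F$ be the union of the $m$ pairs of pants and the $L$ annuli. It is transverse to the oriented Seifert fibres, so it is orientable. We have $\partial F=K$ and $\chi(F)=-m$.

### 6.3. A curve on the surface

For $0\le l\le m$, define
$$i_l=\begin{cases}m+l/2,& l\text{ even},\\ g+(l-1)/2,& l\text{ odd},\end{cases}\qquad\quad x_l=\frac1{4m}+\frac{lg}m=\frac l2+\frac{2l+1}{4m}\in\mathbb R/\mathbb Z .$$
Then $(i_m,x_m)=(i_0,x_0)$, and $i_0,\dots,i_{m-1}$ enumerate the integers $g,\dots,L$. For $l<m$, the number $x_l$ lies in $(0,\frac12)$ if $l$ is even, and in $(\frac12,1)$ if $l$ is odd.

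Start at the point $x_l$ of level $i_l$ and follow the latitude arc in $X_3$. It ends at the point $-x_l$ of level $i_l+m$ if $l$ is even, and of level $i_l+2m$ if $l$ is odd. In both cases this is level $i_{l+1}+L$. Continue along $C_{i_{l+1}}$, keeping $x$ constant in the collar and following a latitude arc in $X_2$. We arrive at the point $x_{l+1}$ of level $i_{l+1}$.

These $m$ paths form a simple closed curve $c\subset F$. It crosses each pair of pants exactly once. In particular, $F$ is connected and has genus $g$.

**Lemma 6.1.** *Surgery on $c$ with framing $k\geq1$ relative to $F$ gives a manifold $Y$ homeomorphic to $S^3_{1/k}(Q)$.*

*Proof.* Since $\gcd(g,m)=1$, the $2m$ numbers $\pm x_l$, $0\le l<m$, are distinct. So $c$ projects homeomorphically to a simple closed curve in the base. This curve meets each of the two base disks in $m$ arcs, each separating the cone points of that disk. As $m$ is odd, each side of the curve contains one cone point of order $2$ and one of order $3$.

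The vertical torus $\mathbb T'$ containing $c$ therefore splits $Z$ into two trefoil exteriors. In the meridian–longitude basis $(\mu_j,\lambda_j)$ of either one, the fibre has slope $6\epsilon_j\mu_j+\lambda_j$, where $\epsilon_j=\pm1$ is the handedness of the trefoil. It follows that $\pi_*\mu_j=\pm1$, while $\pi_*\lambda_j=0$.

Along $c$, the function $\pi$ changes only on the $m$ sloping segments, and it increases by $1/m$ on each. So $\pi_*c=1$, and $c=\pm\mu_j+a\lambda_j$ for some $a$. Since $c$ meets a fibre once, $|6a\pm1|=1$, and so $a=0$.

Thus $c$ is a meridian of both trefoils. Hence $Z\setminus\nu(c)$ is the exterior of their connected sum, and the meridian of that knot is the $\mathbb T'$-framing of $c$.

The two trefoil exteriors share their meridian, longitude and fibre slopes, but induce opposite orientations on $\mathbb T'$. So $\epsilon_1=-\epsilon_2$, and the connected sum is $Q$. Since $b_1(Z)>0$, the meridian of $c$ is the Seifert longitude of $Q$.

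The fibre direction is tangent to $\mathbb T'$ and transverse to $F$, so $\mathbb T'$ and $F$ induce the same framing on $c$. Therefore $Y=S^3_{\pm1/k}(Q)$. The sign does not matter, because $Q$ is amphichiral. ∎

Push $c$ slightly off $F$ before doing the surgery. Then $F$ is a Seifert surface for $K\subset Y$.

**Lemma 6.2.** $Y_0(K)=S^1\times S^2$.

*Proof.* Do the surgery on $K\subset Z$ first, and call the result $Z'$. The framing of $K$ given by $F$ agrees with the one given by the separating torus $\mathbb T\times0$. So this torus becomes a sphere $\widehat{\mathbb T}$, which exhibits $Z'$ as the connected sum of the fillings of $X_3$ and $X_2$ along their page slopes. Thus $Z'=\#^2(S^1\times S^2)$. We now find a sphere in $Z'$ that meets $c$ once.

If $g=1$, put $G=C_1$. If $g\geq2$, put
$$G=C_L\cup P'\cup C_m\cup P''\cup C_g,$$
where $P'$ and $P''$ are the pairs of pants with boundary levels $\{g-1,L,L+m\}$ and $\{0,m,2m\}$. Note that $2m=g+L$.

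The surface $G$ is connected and planar. It has boundary at levels $g$ and $2L$, which it approaches from the collar. If $g\geq2$, it also has boundary at levels $0$ and $g-1$, which it approaches from $X_3$. Its other intersections with $\mathbb T\times0$ lie at levels strictly between $g$ and $2L$.

Cap level $g$ with the disk below it in $\widehat{\mathbb T}$, and level $2L$ with the disk above it. If $g\geq2$, also cap level $0$ with a meridian disk of the surgery solid torus, and level $g-1$ with the disk below it, pushed slightly to the $X_3$ side. The result is an embedded sphere $S'$.

Before being pushed off $F$, the curve $c$ meets $\widehat{\mathbb T}$ only at levels in $[g,2L]$. So $c\cap S'=c\cap G$, which is a single arc from level $2L$ to level $g$. At level $g$ the sphere turns downwards in $y$, and at level $2L$ it turns upwards. At both ends $c$ continues into $X_3$. So $c$ leaves $S'$ on opposite sides at the two ends of the arc. After a small isotopy, it meets $S'$ transversely in one point.

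A neighbourhood of $S'\cup c$ is then a punctured $S^1\times S^2$ in which $c=S^1\times\{pt\}$. Any integral surgery on $c$ deletes this summand of $Z'$, leaving $S^1\times S^2$. ∎

**Lemma 6.3.** *We have $\widehat{HFK}(Y,K,g)\neq0$. In particular, $K$ has genus $g$.*

*Proof.* We show that the sutured manifold complementary to $F$ in $Y$ is taut. Decomposing it along a parallel copy of $F$ gives two pieces.

The first piece is $F\times[0,1]$, surgered along $c\times\frac12$. Two product annuli decompose it into a product and a solid torus with two sutures, each winding $k$ times around the solid torus.

The second piece is the complement of $F$ in $Z$. Extend $F$ slightly past level $0$ into the collar. Then $\mathbb T\times0$ meets this piece in $3m$ product annuli. Decomposing along them gives:

- products between consecutive pairs of pants;
- products between $C_i$ and $C_{i+1}$, for $1\le i<L$;
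- one solid torus, between $C_L$ and $C_1$.

This solid torus has four longitudinal sutures. One is $K$. The other three come from the annuli of $\mathbb T\times0$ between the consecutive levels $(0,1)$, $(L,L+1)$ and $(2L,0)$.

All the resulting pieces are taut. Tautness pulls back under sutured decompositions [G1, Lemma 3.5], so the complement of $F$ in $Y$ is taut. By [J, Theorems 1.4 and 1.5], its sutured Floer homology is nonzero and is isomorphic to $\widehat{HFK}(Y,K,g)$. Since knot Floer homology vanishes above the genus, $F$ has minimal genus. ∎

### 6.4. The ranks

The knot complex of $Q$ is the tensor product of the complexes of the two trefoils. It splits as one isolated generator and two unit squares. The rational surgery formula [OS3, §9] gives
$$\operatorname{hf}(S^3_{1/k}(Q))=1+4k.$$
Since $N=S^3$, we get $\delta=4k$.

Now let $k=1$. The Alexander polynomial of $K$ is trivial because $Y_0(K)=S^1\times S^2$. So $\dim\widehat{HFK}(Y,K,g)$ is even. It is positive by Lemma 6.3 and at most $2$ by Theorem 1(3). Hence it equals $2$.

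In the notation of Section 4, $\dim\widehat{HFK}(Y,K)=5+2r$, where $r=\sum_sr_s$. Theorem 1(2) gives $r\le2$. The symmetry of the knot complex gives $r_s=r_{-1-s}$, so $r$ is even.

Suppose that $r=0$. Then $d=d'=0$, and both $\hat A_0$ and $\hat B$ have homology $H$. The Maslov gradings on $H_s$ agree in the two complexes when $s\le0$, and are lower by $2s$ in $\hat A_0$ when $s>0$. Since $H_g\neq0$, the sums of the degrees of homogeneous bases differ. This contradicts the existence of the degree-preserving isomorphism $\hat v_0+\omega\hat h_0$.

So $r=2$ and $\dim\widehat{HFK}(Y,K)=9$. This proves Theorem 3. ∎
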